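\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lb}{\mathbf l}
\newcommand{\mb}{\mathbf m}
\newcommand{\ep}{\epsilon}
\newcommand{\sR}{\mathsf R}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Bun}{\operatorname{Bun}}
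\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[Characters of $\slth$ coinvariants in higher genus]
{A character formula for $\slth$ spaces of coinvariants in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\slth$ spaces of coinvariants with respect to
$\slt\otimes\C[t^a,t^b]$ and, more generally, with respect to currents on the
quasi-homogeneous curve $\prod_i(y^a-\zeta_i^ax^b)=0$. We determine their
Hilbert polynomials for all levels and highest weights. The result is a
$q$-analog of the Verlinde formula in arbitrary genus, given by an explicit sum
over modules of the semigroup generated by $a$ and $b$. The proof rests on a
vanishing theorem for a stack of symplectic Higgs bundles. For tacnodes we also
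obtain a fermionic form of the answer.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

The Verlinde rule computes the dimension of a space of conformal coinvariants.
When the underlying geometry has a $\C^\times$ symmetry the space is graded, and
one can ask for its character. This question was raised in \cite{FL}. It was
answered for several families of $\slth$ coinvariants in
\cite{FKLMM,FJKLM,FJLM}. In all of them the curve is the projective line, and
the symmetry appears because marked points collide.

In higher genus a smooth or stable curve has no such symmetry. To obtain a
grading one has to degenerate the curve itself, and concentrate its genus in a
quasi-homogeneous singular point. The basic example is
\begin{equation}\label{basic}
L_l\big/\bigl(\slt\otimes\C[t^a,t^b]\bigr)L_l ,
\end{equation}
where $L_l$ is an integrable module of level $k$ and $a,b$ are coprime. The
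corresponding curve has arithmetic genus $(a-1)(b-1)/2$. The purpose of this
paper is to compute the character of \eqref{basic}, and of its analogs with
several branches, for all $a,b,k$ and $l$ (Theorem \ref{thm:main}). We know of
no earlier formula for these characters in general.

The theory of \cite{TUY} stops at nodal curves. Sheaves of coinvariants over
more singular curves are defined in \cite{Lo}, and the uniformization of
bundles on such curves is established in \cite{BF}. Neither work determines
the size of the fibers. We therefore show first that, for $\slth$, a planar
singularity does not change the dimension (Proposition \ref{prop:dim}).

Our method can be viewed as a geometric extension of the one in \cite{FJLM}.
There a fusion product over $\slt\oplus\slt$ is computed by embedding this
algebra into $\mathfrak o_5=\gsp_4$. Here a rank two bundle on an $r$-sheeted
cover of the line is replaced by its direct image, which is an
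$\gsp_{2r}$-bundle with a self-adjoint Higgs field. For smooth covers this
correspondence is due to Hitchin and Schaposnik \cite{HS}. It is close to
Beauville's Pfaffian representations \cite{Be2}. When the cover is allowed to
vary, the Higgs bundles form a smooth stack, however singular the individual
covers are. We prove that the relevant vector bundles on this stack have no
higher cohomology. The character is then an Euler characteristic, which we
compute by localization.

Several ideas are borrowed. Vanishing theorems on moduli spaces, and the device
of adding many parabolic points, come from \cite{NR,Te}. Equivariant indices on
moduli of Higgs bundles over a fixed smooth curve were computed in
\cite{AGP,HL}, and for real forms in \cite{HMP}. The use of an orbifold line
for homogeneous singularities follows \cite{OY}. Our dimension estimate is
modeled on \cite{KL}.

The general formula is of bosonic type. We obtain a fermionic form only for
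tacnodes. The argument is specific to $\slt$, and we do not know the answer in
higher rank.

The text is organized as follows. Section \ref{sec:2} contains the statements.
In section \ref{sec:3} we introduce the stack of Higgs bundles and prove the
vanishing theorem. Section \ref{sec:4} relates the stack to coinvariants and
determines their dimensions. The characters are computed in section
\ref{sec:5}.

\section{Statement of the result}\label{sec:2}

\subsection{Notation}
Let $\g=\slt$, with standard generators $e,f,h$. Let $\pi_l$ be its irreducible
module of dimension $l+1$. We fix a level $k\ge0$. For $0\le l\le k$, let $L_l$
be the irreducible integrable $\slth$-module of level $k$ with top component
$\pi_l$. As in \cite{FJLM}, this component is annihilated by
$\g\otimes t^{-1}\C[[t^{-1}]]$. We give it degree $0$ and put $\deg t=1$. For a
graded space we write $\ch_qV=\sum_nq^n\dim V_n$. For
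$\lb=(l_1,\dots,l_s)$ we put $L_\lb=L_{l_1}\otimes\dots\otimes L_{l_s}$.

We use $(z)_n=\prod_{j=0}^{n-1}(1-zq^j)$. For a Laurent polynomial
$\sum c_\mu\mu$ with integer coefficients, where $\mu$ runs over monomials in
$q,z_1,\dots,z_s$, we set
\[
\Exp\Bigl[\sum c_\mu\mu\Bigr]=\prod_\mu(1-\mu)^{-c_\mu}.
\]
This is defined when the constant term $c_1$ is $\le0$, and it is zero when
$c_1<0$. We expand it in $\mathbb Q(z_1,\dots,z_s)((q))$.

\subsection{Spaces of coinvariants}
Let $C$ be a connected reduced projective curve. Let $p_1,\dots,p_s$ be
distinct smooth points, with at least one on each irreducible component, and
choose a formal coordinate $t^{-1}$ at each of them. Put
$U=C\setminus\{p_1,\dots,p_s\}$. Through Laurent expansion, $\g\otimes\cO(U)$
acts on $L_\lb$. We set
\[
V(C;\lb)=L_\lb/(\g\otimes\cO(U))L_\lb .
\]
Up to isomorphism this space is independent of the coordinates.

Our main case is the following. Fix coprime positive integers $a,b$, and nonzero
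numbers $\zeta_1,\dots,\zeta_s$ with distinct $a$-th powers. Put
\[
P_0(x,y)=\prod_{i=1}^s(y^a-\zeta_i^ax^b).
\]
Let $\g\otimes\C[x,y]$ act on the $i$-th factor of $L_\lb$ through $x=t^a$,
$y=\zeta_it^b$, and define the graded space
\begin{equation}\label{V}
V_\lb=L_\lb/(\g\otimes\C[x,y])L_\lb .
\end{equation}
It equals $V(C_0;\lb)$, where $C_0$ is the curve $P_0=0$ completed by $s$
smooth points. The arithmetic genus of $C_0$ is
$g=\bigl((as-1)(bs-1)-s+1\bigr)/2$. For $s=1$ we recover \eqref{basic}.

\subsection{The series $\Psi$}
Set
\[
r=as,\qquad \ep=b(r-1),\qquad c=b^2r(r^2-1)/12 .
\]
Let $\Lambda$ be the set of all $\lambda=(\lambda^1,\dots,\lambda^s)$, where
each $\lambda^i\subset\Z+\ep/2$ consists of $a$ elements which are pairwise
incongruent modulo $a$. Put
\[
|\lambda^i|=\sum_{\nu\in\lambda^i}\nu,\qquad
\|\lambda\|^2=\sum_i\sum_{\nu\in\lambda^i}\nu^2,\qquad
E_\lambda(q,z)=\sum_i\sum_{\nu\in\lambda^i}(z_iq^\nu+z_i^{-1}q^{-\nu}).
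\]
The symmetric and exterior squares $S^2E_\lambda$ and $\wedge^2E_\lambda$ are
$\bigl(E_\lambda(q,z)^2\pm E_\lambda(q^2,z^2)\bigr)/2$. Define an operator
$\sR$ on Laurent polynomials, linear over $\Z[z_i^{\pm1}]$, by
\[
\sR(q^n)=\frac{q^{\bar n}-q^{n+a}}{1-q^a},\qquad
\bar n\equiv n\bmod a,\quad 1\le\bar n\le a .
\]
Finally set
\begin{align}
T_\lambda&=\sR\Bigl(q^b\wedge^2E_\lambda-S^2E_\lambda-\sum_{j=1}^rq^{bj}\Bigr),
\notag\\
\Psi&=\sum_{\lambda\in\Lambda}q^{k(\|\lambda\|^2-c)/a}
\prod_{i=1}^sz_i^{2k|\lambda^i|/a}(z_i-z_i^{-1})\cdot\Exp[T_\lambda].
\label{Psi}
\end{align}

The constant term of $T_\lambda$ is minus the number of pairs $\nu,\nu'$ in a
common $\lambda^i$ with $\nu+b-\nu'\in a\Z_{<0}$. Hence $\lambda$ contributes
only if every set $-\lambda^i+a\Z_{\ge0}$ is stable under the addition of $b$.
In other words, these sets are modules over the semigroup $\langle a,b\rangle$.
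Up to translation there are finitely many of them.

\subsection{Dimensions}
Let $[0],\dots,[k]$ be the standard basis of the level $k$ Verlinde algebra.
Let $v_g(\lb)$ be the coefficient of $[0]$ in
$\bigl(\sum_{j=0}^k[j]^2\bigr)^g[l_1]\cdots[l_s]$. For a smooth curve of genus
$g$ one has $\dim V(C;\lb)=v_g(\lb)$ by \cite{TUY}. A singularity is called
planar if its tangent space has dimension two.

\begin{prop}\label{prop:dim}
If $C$ has arithmetic genus $g$ and only planar singularities, then
$\dim V(C;\lb)=v_g(\lb)$. In particular $\dim V_\lb=v_g(\lb)$.
\end{prop}

\subsection{Character formulas}
Our main result is the following $q$-analog of this dimension.

\begin{thm}\label{thm:main}
The sum \eqref{Psi} converges to a Laurent series in $q$ whose coefficients are
Laurent polynomials in $z_1,\dots,z_s$. For $0\le l_1,\dots,l_s\le k$,
\[
\ch_{q^{-1}}V_\lb=\text{the coefficient of }z_1^{l_1+1}\cdots z_s^{l_s+1}
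\text{ in }\Psi .
\]
In particular, the character does not depend on $\zeta_1,\dots,\zeta_s$.
\end{thm}

For $a=1$ the series takes the form of a Weyl--Kac numerator with additional
denominators. With $u_i=z_iq^{\lambda_i}$ it reads
\begin{equation}\label{split}
\Psi=q^{-kc}\,\frac{\prod_{j=1}^s(q)_{bj}}{(q)_b^s}
\sum_{\lambda\in(\Z+\ep/2)^s}
\frac{\prod_iq^{(k+2)\lambda_i^2}z_i^{2(k+2)\lambda_i}(u_i-u_i^{-1})}
{\prod_{i<j}\prod_{\pm,\pm}(qu_i^{\pm1}u_j^{\pm1})_b}.
\end{equation}
For two branches there is also a fermionic expression. Let
$F_{\mathbf M,\mb}(q)$ and $K^{(k)}_{l,\mb}(q)$ be the $q$-multinomials and the
restricted Kostka polynomials of \cite[\S2.3]{FJLM}.

\begin{cor}\label{cor:fer}
For $a=1$ and $s=2$ we have
\[
\ch_qV_{(l,l')}=\sum_{\mb\in\Z_{\ge0}^k}F_{(0,\dots,0,b),\mb}(q)\,
K^{(k)}_{l,\mb}(q)\,K^{(k)}_{l',\mb}(q).
\]
Hence this sum, with $q$ replaced by $q^{-1}$, is the coefficient of
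$z_1^{l+1}z_2^{l'+1}$ in \eqref{split}.
\end{cor}

\section{Symplectic Higgs bundles}\label{sec:3}

\subsection{A family of curves}
Give $x,y$ the degrees $a,b$. Let $B$ be the affine space of polynomials
\[
P=P_0+\sum_{ai+bj<br}c_{ij}x^iy^j .
\]
The ring $\C[B]$ is positively graded by $\deg c_{ij}=br-ai-bj$, and
\begin{equation}\label{chB}
\ch_q\C[B]=\Exp\Bigl[\sR\bigl(q^b+q^{2b}+\dots+q^{rb}\bigr)\Bigr].
\end{equation}

Let $\bP=\bP(1,a)$ be the orbifold line with affine coordinate $x$. It has a
point $\infty$ of order $a$, with local coordinate $t^{-1}$, where $t^a=x$. The
line bundle $\cO(n)=\cO(n\cdot\infty)$ has degree $n/a$, and the canonical
bundle is $\cO(-a-1)$. Vector bundles on $\bP$ split into line bundles, and so
do symplectic ones, compatibly with the form \cite{MT}.

The equation $P=0$ defines a connected reduced projective curve $C_P$ in the
total space of $\cO(b)$. The projection $\tau:C_P\to\bP$ has degree $r$, and
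\[
\tau_*\cO=\bigoplus_{j=0}^{r-1}\cO(-bj).
\]
The dualizing sheaf of $\tau$ is $\tau^*\cO(\ep)$. Over $\infty$ lie $s$ smooth
points $p_1,\dots,p_s$, with local coordinate $t^{-1}$. We have $C_{P_0}=C_0$,
and the general $C_P$ is smooth.

\subsection{The stack $\cX$}
Consider triples $(\cE,\omega,\phi)$. Here $\cE$ is a vector bundle of rank $2r$
on $\bP$, the form $\omega:\wedge^2\cE\to\cO(-\ep)$ is non-degenerate, and
$\phi:\cE\to\cE(b)$ is self-adjoint. The Pfaffian of $y-\phi$ is a monic
polynomial $P$ in $y$, with $P^2=\det(y-\phi)$ and $P(\phi)=0$. Let $\cX$ be
the stack of triples with $P\in B$.

Since $P(\phi)=0$, we have $\cE=\tau_*E$ for a sheaf $E$ on $C_P$. By duality
for $\tau$, the form $\omega$ is a perfect skew pairing $E\otimes E\to\cO$.
The eigenspaces of $\phi$ have even dimension. If they all have dimension two,
then $E$ is locally generated by two elements, and a count of ranks over $\bP$
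shows that it is locally free. At smooth points of $C_P$ this is automatic.
Conversely, an $SL_2$-bundle on $C_P$ gives such a triple. These constructions
work in families. Thus $\cX$ contains, as an open substack, the stack $\Bun$ of
$SL_2$-bundles on the curves $C_P$. We put
\[
\cL=\det R\Gamma(\bP,\cE)^{-1},\qquad
\cL_\lb=\cL^k\otimes\bigotimes_{i=1}^sS^{l_i}E_{p_i}.
\]

The fiber of $\cE$ at $\infty$ is $\bigoplus_iE_{p_i}\otimes\C[\mu_a]$. With its
$\mu_a$-action, form and Higgs field, it is isomorphic to a fixed object
$W_\infty$, whose automorphism group is $H=SL_2^s$. Let
$\widehat\cX\to\cX$ be the $H$-torsor of such isomorphisms.

Let $\gsp(\cE)\simeq S^2\cE(\ep)$ and $N(\cE)\simeq\wedge^2\cE(\ep)$ be the
bundles of skew-adjoint and self-adjoint endomorphisms. For a $\phi$-stable
isotropic subbundle $\cF\subset\cE$, possibly zero, let $\gp\subset\gsp(\cE)$ and
$\gn\subset N(\cE)$ be the subbundles preserving $\cF$.

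\begin{lem}\label{lem:H2}
For $j\le a+1$, the complex $[\,\cdot\,,\phi]:\gp(-j)\to\gn(b-j)$, placed in
degrees $0$ and $1$, has $\mathbb H^2=0$.
\end{lem}

\begin{proof}
By Serre duality, $\mathbb H^2$ is dual to the space of maps
$\psi:\gn\to\cO(j-b-a-1)$ which kill $[\gp,\phi]$. At the geometric generic
point, $\cE$ is the sum of $r$ two-dimensional eigenspaces, and $\cF$ is a sum
of lines in some of them. There $\gn$ is the direct sum of $[\gp,\phi]$ and the
span of the $r$ projectors. So $\psi$ is the trace pairing with an endomorphism
of $\cF\oplus\cF^\perp/\cF$, twisted by $\cO(j-b-a-1)$, which is generically
semisimple. The coefficients of its characteristic polynomial are sections of
negative line bundles. Hence $\psi=0$.
\end{proof}

\begin{prop}\label{prop:smooth}
The stack $\cX$ is smooth, and the complement of $\Bun$ has codimension at least
two. On any open substack of finite type, the canonical bundle of $\cX$ is
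$\cL^{-4}$ modulo torsion.
\end{prop}

\begin{proof}
Take $\cF=0$ in Lemma \ref{lem:H2}. For $j=1$ the complex is the deformation
complex of $\widehat\cX$, so $\cX$ is smooth. The case $j=a+1$ shows that
restriction of $(\cE,\omega,\phi)$ to a point $x_0\ne\infty$ is a smooth
morphism to the stack of self-adjoint endomorphisms of a symplectic space. Skew
matrices of corank at least $4$ have codimension $6$. There are two parameters,
namely $x_0$ and the eigenvalue. So the complement of $\Bun$ has codimension at
least $4$. On $\Bun$ the canonical bundle is
$\det R\Gamma(C_P,\operatorname{ad}E)$. By Riemann--Roch this is $\cL^{-4}$
modulo torsion.
\end{proof}

\subsection{The vanishing theorem}
Let $\cX_N\subset\cX$ be the open substack of finite type on which $\cE$ is a
sum of line bundles $\cO(n)$ with $|n|\le N$. The group $\C^\times$ acts on
$\cX$ and preserves each $\cX_N$.

\begin{thm}\label{thm:van}
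For $0\le l_1,\dots,l_s\le k$ we have $H^i(\cX,\cL_\lb)=0$ for all $i>0$. The
codimension of $\cX\setminus\cX_N$ tends to infinity with $N$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Parabolic structures}
Put $\kappa=k+4$. Choose $n\equiv-1\bmod2a\kappa$ and distinct nonzero numbers
$x_1,\dots,x_n$. Let $B^\circ\subset B$ be the affine open set on which every
$P(x_j,y)$ has distinct roots. It contains $P_0$. The $rn$ points of $C_P$ over
the $x_j$ will be called auxiliary.

Let $\cX'\to\cX|_{B^\circ}$ be the smooth stack obtained by choosing a line
$\ell_p\subset E_p$ at each $p_i$ and at each auxiliary point. Set
\[
\cM=\cL^k\otimes\bigotimes_i\ell_{p_i}^{-l_i},\qquad
\cA=\cM\otimes K_{\cX'}^{-1}.
\]
The derived direct image of $\cM$ on $\cX|_{B^\circ}$ is $\cL_\lb$. By
Proposition \ref{prop:smooth}, modulo torsion we have
\[
\cA=\cL^\kappa\otimes\bigotimes_p\ell_p^{-w_p},
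\]
where $w_{p_i}=l_i+2$, and $w_p=2$ at auxiliary points. Note that
$0<w_p<\kappa$.

We remove the parabolic structure by passing to a cover, as in \cite{MS}. Let
$X$ be the smooth projective curve $u^{2a\kappa}=\prod_j(x-x_j)$, with its
Galois group $\Gamma$. It is totally ramified over $x_1,\dots,x_n,\infty$, and it
maps to $\bP$. The cover $C_P\times_\bP X\to C_P$ has ramification index
$m_p=2\kappa$ over each $p_i$, and $m_p=2a\kappa$ over auxiliary points.

Near such a point $p$ choose a basis $v_1,v_2$ of $E$ with $v_1(p)\in\ell_p$.
At each point above $p$, with local coordinate $\sigma$, replace the pull-back
of $E$ by the span of
\[
\sigma^{-w'}v_1,\quad\sigma^{w'}v_2,\qquad w'=m_pw_p/2\kappa .
\]
Pushing forward to $X$ gives a $\Gamma$-equivariant symplectic Higgs bundle
$(\tilde\cE,\tilde\omega,\tilde\phi)$. Since $0<2w'<m_p$, this construction is
reversible. It identifies $\cX'$ with the stack of equivariant objects whose
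Pfaffian polynomial comes from $B^\circ$ and whose stabilizer representations
at the ramification points have the prescribed type.

The direct image of $\cO_X$ on $\bP$ is a sum of $2a\kappa$ line bundles, and
twisting $\cE$ does not change $\det R\Gamma$. The modifications above $p$
multiply $\det R\Gamma$ by $\ell_p^{2aw_p}$. Therefore, modulo torsion,
\begin{equation}\label{detX}
\det R\Gamma(X,\tilde\cE)^{-1}=\cA^{2a}.
\end{equation}

Let $\cY\subset\cX'$ be the open substack on which $(\tilde\cE,\tilde\phi)$ is a
semistable Higgs bundle. Call a point of $\cX'$ \emph{stable} if every nonzero
isotropic subbundle of $\tilde\cE$ preserved by $\Gamma$ and $\tilde\phi$ has
smaller slope than $\tilde\cE$. For an unstable Higgs bundle, the first step of
the Harder--Narasimhan filtration is isotropic and $\Gamma$-invariant. So
stable points lie in $\cY$.

\begin{lem}\label{lem:codim}
The points which are not stable have codimension at least $2n/\kappa-O(1)$ in
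$\cX'$. Here $O(1)$ is bounded independently of $n$.
\end{lem}

\begin{proof}
A subbundle violating stability comes from a $\phi$-stable isotropic
$\cF\subset\cE$. Let $\varrho\ge1$ be its rank, and put
$d=\deg\cF+\varrho\ep/2a$. The subbundle $\cF$ determines a line in $E_p$ at
$\varrho n$ auxiliary points. Suppose that $j$ of these lines coincide with
$\ell_p$. Each of those adds $2a$ to the degree upstairs, and each of the others
subtracts $2a$. The slope inequality therefore gives
\[
\kappa d+2j-\varrho n\ge-O(1).
\]
By Lemma \ref{lem:H2} and Riemann--Roch, the stack of points of $\cX$ equipped
with such an $\cF$ has dimension
\[
\deg\gn-\deg\gp+O(1)=\deg\wedge^2\cF-\deg S^2\cF+O(1)=-2d+O(1).
\]
The coincidences impose $j$ further conditions. So the codimension is at least
$2d+j-O(1)$. Since $\kappa\ge4$, we have $2d+j\ge2(\kappa d+2j)/\kappa$, and the
assertion follows.
\end{proof}

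\subsection{The moduli space}

\begin{lem}\label{lem:moduli}
We have $\cY=[R/GL_M]$, where $R$ is smooth and has a good quotient $Y$ which is
projective over $B^\circ$. A positive power of $\cA$ is the pull-back of an
ample line bundle on $Y$. Stable points have closed orbits and finite
stabilizers.
\end{lem}

\begin{proof}
We use the following facts from \cite{Ni,Si}. Semistable twisted Higgs bundles
on $X$ of given rank and degree form a stack $[Q/GL_M]$. It has a good quotient
$\mathbf N$, projective over the space of characteristic polynomials. An ample
line bundle on $\mathbf N$ pulls back to a positive power of
\[
D_{m'}^{\chi(m)}\otimes D_m^{-\chi(m')}\qquad(m'\gg m\gg0),
\]
where $D_m=\det R\Gamma(\tilde\cE(m))$ and $\chi(m)=\chi(\tilde\cE(m))$. On $\cY$
the determinant of $\tilde\cE$ is constant, so all $D_m$ are isomorphic. By
\eqref{detX}, this bundle is a positive power of $\cA$ modulo torsion.

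The form and the $\Gamma$-action are isomorphisms between bundles, subject to
closed conditions. Hence $\cY=[R/GL_M]$ with $R$ affine over $Q\times B^\circ$.
So $R$ has a good quotient $Y$, affine over $\mathbf N\times B^\circ$. We check
that $Y\to B^\circ$ satisfies the existence part of the valuative criterion.
Then $Y$ is finite over $\mathbf N\times B^\circ$, and the first two assertions
follow.

Take a point of $\cY$ over $\C((z))$ lying above a $\C[[z]]$-point of
$B^\circ$. After a finite extension, $(\tilde\cE,\tilde\phi)$ has a model
$\mathcal W$ over $\C[[z]]$ with semistable special fiber. The dual of such a
model is another one. So is the sum of two such models, because semistable
Higgs bundles of a given slope form an abelian category closed under
extensions. Summing over $\Gamma$ and rescaling, we may assume that $\mathcal W$
is $\Gamma$-invariant and contained in its dual $\mathcal W^\vee$.

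Let $m$ be minimal with $z^m\mathcal W^\vee\subset\mathcal W$. If $m\ge2$,
replace $\mathcal W$ by $\mathcal W+z^{m-1}\mathcal W^\vee$. This model is still
contained in its dual, and has smaller $m$. If $m=1$, the model
$\mathcal W+z^{1/2}\mathcal W^\vee$ is self-dual. In either case we reach a
self-dual model, which is the required extension.

Finally, let a nontrivial one-parameter subgroup have a limit at a point of
$R$. It defines a nontrivial self-dual filtration of $\tilde\cE$, preserved by
$\Gamma$ and $\tilde\phi$, whose associated graded object is semistable. The
part of positive weight is nonzero and isotropic, and has the same slope as
$\tilde\cE$. So the point is not stable. The last assertion now follows from the
Hilbert--Mumford criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van}]
Take $n$ large. Let $\mathcal T$ be the total space of $\cA^{-1}$ over $\cY$,
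and let $T$ be its good quotient. By Boutot's theorem \cite{Bo}, $T$ has
rational singularities. By Lemma \ref{lem:moduli} it is proper and birational
over the affine scheme $\operatorname{Spec}\bigoplus_{j\ge0}H^0(\cY,\cA^j)$. The
Grauert--Riemenschneider theorem \cite{GR} gives $H^i(T,\omega_T)=0$ for $i>0$.

Over the locus in $\cY$ of closed orbits with finite stabilizer,
$\mathcal T\to T$ is the coarse moduli map of a smooth Deligne--Mumford stack.
There the direct image of $K_{\mathcal T}$ is $\omega_T$. The complement of this
locus has codimension at least two in $\mathcal T$, by Lemma \ref{lem:codim}.
The same holds in $T$, since a divisor in $T$ would pull back to a divisor. So
the direct image of $K_{\mathcal T}$ is $\omega_T$ everywhere. This means that
\[
H^i(T,\omega_T)=\bigoplus_{j\ge1}H^i(\cY,K_\cY\otimes\cA^j).
\]
Taking $j=1$, we obtain $H^i(\cY,\cM)=0$ for $i>0$.

Now fix $i>0$. Choose $n$ so that $\cX'\setminus\cY$ has codimension greater
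than $i+1$. Since $\cY$ is of finite type, its image lies in $\cX_N$ for all
large $N$. Every $\C^\times$-orbit in $B$ meets $B^\circ$. So
$\cX\setminus\cX_N$ has codimension greater than $i+1$, which proves the second
assertion.

By smoothness we have
\[
H^i(\cX_N|_{B^\circ},\cL_\lb)=H^i(\cY,\cM)=0 .
\]
A graded $\C[B]$-module which vanishes in a neighborhood of $P_0$ is zero. Hence
$H^i(\cX,\cL_\lb)=H^i(\cX_N,\cL_\lb)=0$.
\end{proof}

\section{Dimensions of the spaces of coinvariants}\label{sec:4}

\subsection{Coinvariants in families}
The definition of $V(C;\lb)$ makes sense for a flat family of marked curves over
a Noetherian affine base. It commutes with base change, and gives a finitely
generated module.

To see the last point, take $m$ large. By Serre vanishing there are functions
with a pole of any order $m'\ge m$ at one marked point, with invertible leading
coefficient, and with poles of smaller order at the others. So the associated
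graded module of the coinvariants is a quotient of the scalar extension of
$\bigotimes_iL_{l_i}/(\g\otimes t^m\C[t])L_{l_i}$. This space is finite
dimensional \cite{FKLMM}.

In particular, $\dim V(C;\lb)$ is upper semicontinuous. We write $\bV_\lb$ for
the graded $\C[B]$-module attached to the family $C_P$. By \cite{TUY} it has
rank $v_g(\lb)$. We let $\C^\times$ act trivially on the fiber of $\cL$ at the
trivial bundle on $C_0$. Let $\Bun_0$ be the fiber of $\Bun$ over $P_0$.

\begin{lem}\label{lem:theta}
There are graded isomorphisms
\[
H^0(\cX,\cL_\lb)\simeq\operatorname{Hom}_{\C[B]}(\bV_\lb,\C[B]),\qquad
H^0(\Bun_0,\cL_\lb)\simeq V_\lb^* .
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:smooth} we may replace $\cX$ by $\Bun$. Bundles with a
trivialization on the affine curve $U_P=\{P=0\}$ are parametrized by a product
of $s$ affine Grassmannians. The sections of $\cL_\lb$ on this product form the
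full dual of $L_\lb$.

Two facts are proved in \cite{BF} for reduced curves with arbitrary
singularities. A family of $SL_2$-bundles is trivial on the affine part,
\'etale locally on the base. The ind-group $SL_2(\cO(U_P))$ is integral. By the
first fact, and since $\Bun$ and $\Bun_0$ are smooth, a section descends if and
only if it is invariant under these groups. By the second, this is equivalent
to invariance under $\g\otimes\cO(U_P)$, exactly as in \cite{BL}.
\end{proof}

The next lemma is standard for nodal curves. We recall the argument of
\cite{Be1}, to make clear that other singular points play no role.

\begin{lem}\label{lem:fact}
Adding a marked point of weight $0$ does not change $V(C;\lb)$. If $C'$ is
obtained from $C$ by gluing two unmarked smooth points $p',p''$ into a node,
then
\[
V(C';\lb)\simeq\bigoplus_{j=0}^kV(C;\lb,j,j).
\]
\end{lem}

\begin{proof}
Let $L$ be $L_\lb$, possibly tensored with an evaluation module at $p''$. Let
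$\psi$ be a $\g\otimes\cO(U)$-invariant functional on $L\otimes\pi_j$, where
$\pi_j$ is placed at $p'$. By Frobenius reciprocity, it extends uniquely to a
functional on $L\otimes M_j$ invariant under $\g\otimes\cO(U\setminus p')$. Here
$M_j$ is the level $k$ module induced from $\pi_j$.

Choose $\xi\in\cO(U)$ with a simple zero at $p'$, and
$\eta\in\cO(U\setminus p')$ with a simple pole at $p'$. Let $v\in\pi_j$ be the
highest vector. Put $v_m=(e\otimes\eta)^mv$ and $m_0=\max(k-j+1,0)$. For every
$m$, the vector $(f\otimes\xi)^mv_{m_0+m}$ is a nonzero multiple of $v_{m_0}$.
Since $f\otimes\xi$ is locally nilpotent on $L$, it follows that
$\psi(L\otimes v_{m_0})=0$. Thus $\psi=0$ if $j>k$, and $\psi$ factors through
$L\otimes L_j$ if $j\le k$. The case $j=0$ gives the first assertion.

Let $I\subset\cO(U)$ be the ideal of $\{p',p''\}$. The space
$L_\lb/(\g\otimes I)L_\lb$ is a finite dimensional $\g\oplus\g$-module. Its
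coinvariants under the diagonal are $V(C';\lb)$. They are also the sum over $j$
of the coinvariants of $L_\lb\otimes\pi_j\otimes\pi_j$ under $\g\otimes\cO(U)$.
Applying the previous paragraph at $p'$ and at $p''$ gives the second assertion.
\end{proof}

\subsection{Concurrent lines}
In this subsection $a=b=1$. So $r=s$, and $C_0$ is a union of $r$ lines through
one point. Let $\cX_0$ be the fiber of $\cX$ over $P_0$. Riemann--Roch gives
$\dim\cX=2r^2-4r$, whence
\[
\dim\cX-\dim B=3\tbinom r2-3r=3g-3=\dim\Bun_0 .
\]

\begin{lem}\label{lem:boundary}
The complement of $\Bun_0$ in $\cX_0$ has dimension at most $3g-5$.
\end{lem}

\begin{proof}
This complement is the locus where $\phi(0)$ has corank at least $4$.

For $\mathbf d=(d_1,\dots,d_r)$, let $\cR_{\mathbf d}$ be the stack of points of
$\cX_0$ with a $\phi$-stable isotropic flag $\cF_1\subset\dots\subset\cF_r$. We
require that $\cF_i/\cF_{i-1}$ be a line bundle of degree $d_i-\ep/2$ on which
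$\phi$ acts as $\zeta_ix$. The deformation complex is
$\mathfrak b\to\mathfrak u(1)$. Here $\mathfrak b\subset\gsp(\cE)$ preserves the
flag, and $\mathfrak u\subset N(\cE)$ lowers it strictly. Since the $\zeta_i$ are
distinct, this map is generically surjective. So $\mathbb H^2$ vanishes, and it
still vanishes after any twist. It follows that $\cR_{\mathbf d}$ is smooth, of
dimension
\[
\chi(\mathfrak u(1))-\chi(\mathfrak b)=2\tbinom r2-2r-2d,\qquad d=\sum d_i .
\]
It follows also that evaluation of $\phi$ at $x=0$ is a smooth morphism to the
quotient of the vector space $\mathfrak u$ by the Borel subgroup.

An element of $\mathfrak u$ has the form
$\left(\begin{smallmatrix}\alpha&\beta\\0&\alpha^t\end{smallmatrix}\right)$, with
$\alpha$ strictly upper triangular and $\beta$ skew. Its corank is
\[
2\operatorname{corank}\alpha-\operatorname{rank}(\beta|_{\ker\alpha^t}).
\]
For this to be at least $4$ there are two possibilities. Either
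$\operatorname{corank}\alpha\ge3$, so that two superdiagonal entries of $\alpha$
vanish. Or $\operatorname{corank}\alpha=2$ and $\beta$ vanishes on
$\ker\alpha^t$. Both conditions have codimension at least two.

Let $Z$ be an irreducible locally closed substack of $\cX_0\setminus\Bun_0$. Its
geometric generic point has a $\phi$-stable Lagrangian subbundle $\cF$, obtained
by choosing a line in each generic eigenspace. Write $\deg\cF=d-r\ep/2$. The
deformations of $\cF$ are governed by the generically surjective map
$S^2\cF^*(-\ep)\to\wedge^2\cF^*(1-\ep)$. They therefore have dimension
\[
\chi\bigl(S^2\cF^*(-\ep)\bigr)-\chi\bigl(\wedge^2\cF^*(1-\ep)\bigr)
=r-\tbinom r2-2d .
\]
Each such Lagrangian carries a unique flag as above. Hence
\[
\dim Z+r-\tbinom r2-2d\le2\tbinom r2-2r-2d-2,
\]
which says that $\dim Z\le3g-5$.
\end{proof}

\begin{prop}\label{prop:cone}
For $a=b=1$ we have $\dim V_\lb=v_g(\lb)$.
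\end{prop}

\begin{proof}
By Lemma \ref{lem:boundary}, $\cX_0$ has codimension $\dim B$ in the smooth
stack $\cX$. So it is cut out by a regular sequence, and is Cohen--Macaulay. Put
$\mathbb H=H^0(\cX,\cL_\lb)$. The Koszul complex and Theorem \ref{thm:van} give
\[
R\Gamma(\cX_0,\cL_\lb)=\mathbb H\otimes^L_{\C[B]}\C .
\]
The left hand side has no negative cohomology. So the graded module $\mathbb H$
is free, with fiber $H^0(\cX_0,\cL_\lb)$. By Lemma \ref{lem:theta} its rank is
$v_g(\lb)$.

The complement of $\Bun_0$ in $\cX_0$ has codimension at least two. Therefore
$H^0(\cX_0,\cL_\lb)=H^0(\Bun_0,\cL_\lb)=V_\lb^*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:dim}}
A reduced projective curve with planar singularities can be smoothed. By
semicontinuity, for every marking we have
\begin{equation}\label{lower}
\dim V(C;\lb)\ge v_g(\lb).
\end{equation}

For the opposite inequality, add marked points of weight $0$ until
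$D=\sum p_i$ has very large degree on every component. Take general
$x,y\in H^0(C,\cO(D))$. All tangent spaces of $C$ have dimension at most two. So
the usual count of constants for a generic projection shows that
$(1:x:y):C\to\mathbb P^2$ is a local embedding at every point. It also shows that
the image $C'$ is obtained from $C$ by gluing some number $\delta$ of pairs of
unmarked smooth points into nodes.

The curve $C'$ meets the line at infinity transversally, in the points $p_i$.
Thus $C'=C_P$ is a member of a family $B$ with $a=b=1$, and it has genus
$g+\delta$. By semicontinuity, Proposition \ref{prop:cone} and Lemma
\ref{lem:fact},
\[
\sum_{\mathbf j\in\{0,\dots,k\}^\delta}\dim V(C;\lb,\mathbf j,\mathbf j)
=\dim V(C';\lb)\le v_{g+\delta}(\lb)
=\sum_{\mathbf j}v_g(\lb,\mathbf j,\mathbf j).
\]
In view of \eqref{lower}, equality holds term by term. The term $\mathbf j=0$
gives the assertion.
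\qed

\begin{cor}\label{cor:free}
For all $a,b,s$ the module $\bV_\lb$ is free, and
\[
\ch_qH^0(\cX,\cL_\lb)=\ch_{q^{-1}}V_\lb\cdot\ch_q\C[B].
\]
\end{cor}

\begin{proof}
The graded module $\bV_\lb$ is finitely generated. Its fiber at $P_0$ has
dimension equal to its rank, so it is free. Now apply Lemma \ref{lem:theta}.
\end{proof}

\section{Characters}\label{sec:5}

\subsection{Stratification by splitting type}
We compute the Euler characteristic of
\begin{equation}\label{PW}
R\Gamma(\widehat\cX_N,\cL^k)=\bigoplus_{\lb\in\Z_{\ge0}^s}
R\Gamma(\cX_N,\cL_\lb)\otimes\pi_{l_1}\otimes\dots\otimes\pi_{l_s}
\end{equation}
as a character of $\C^\times\times H$. The variables $z_i$ refer to the maximal
torus $T_H$ of $H$.

We linearize $\cO(n)$ so that $\C^\times$ acts trivially on its fiber at
$\infty$. Then $H^0(\cO(n))$ has a basis in the degrees $-n+ai\le0$, $i\ge0$.
The space $H^1(\cO(n))$ has a basis in the degrees $m\equiv-n\bmod a$ with
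$0<m<-n$. It follows that
\begin{equation}\label{R}
\ch_qR\Gamma\bigl(\cO(n)(-\infty)\bigr)^*=\sR(q^n).
\end{equation}

Let $\cB$ be the smooth stack of pairs $(\cE,\omega)$ whose fiber at $\infty$ is
identified with $W_\infty$, as a symplectic representation of $\mu_a$. The
identification can be changed by the reductive group $G=Sp(W_\infty)^{\mu_a}$,
which contains $H$. Write
\[
\gsp'=\gsp(\cE)(-\infty),\qquad N'=N(\cE)(b)(-\infty).
\]

The map $\widehat\cX\to\cB$ is affine. To describe it over a part of $\cB$ of
finite type, allow $\phi$ to have a pole of high order at $x=0$. Such fields
form an affine bundle, and $\widehat\cX$ is the zero locus of their polar part.
By Lemma \ref{lem:H2} this locus has the expected codimension, so the Koszul
complex resolves its structure sheaf. Filter that complex by polynomial degree.
We obtain an exhaustive increasing filtration of the direct image of
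$\cO_{\widehat\cX}$, with quotients $\Sym^pR\Gamma(\bP,N')^*$, $p\ge0$.

Next stratify $\cB$ by the isomorphism type of $\cE$. A stratum has the form
$[G/\operatorname{Aut}\cE]$, and its normal bundle is $H^1(\gsp(\cE))$. It is a
gerbe over a partial flag variety $G/Q_\cE$, with a unipotent group whose Lie
algebra is $H^0(\gsp')$. We filter the local cohomology along the stratum by the
order of pole. We compute the cohomology of the unipotent group by the
Chevalley--Eilenberg complex. Then the contribution of the stratum to
\eqref{PW} is built from the cohomology, on $G/Q_\cE$, of
\begin{equation}\label{piece}
\cL^k\otimes\det H^1(\gsp)\otimes\Sym\bigl(H^0(N')^*\oplus H^1(\gsp)\bigr)
\otimes\wedge\bigl(H^1(N')^*\oplus H^0(\gsp')^*\bigr).
\end{equation}
The spaces under $\Sym$ have strictly positive degrees. So each degree of
\eqref{piece} has finite rank.

\subsection{Fixed points}
The torus $T_H$ acts on each $\mu_a$-eigenspace of $W_\infty$ with the distinct
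weights $z_i^{\pm1}$. Hence its fixed points in $G/Q_\cE$ are isolated. Taken
over all strata, they are the bundles
\[
\cE_\lambda=\bigoplus_{i=1}^s\bigoplus_{\nu\in\lambda^i}
\bigl(\cO(\nu-\ep/2)\oplus\cO(-\nu-\ep/2)\bigr),\qquad\lambda\in\Lambda .
\]
Here $T_H$ acts on the duals of the two summands by $z_i$ and $z_i^{-1}$. Each
$\lambda$ occurs once.

The monomials of $\sR(q^n)$, counted with sign, number $(n+a-\bar n)/a$. Their
exponents add up to $\bigl(n^2+an+\bar n(a-\bar n)\bigr)/2a$. The residues of the
summands of $\cE_\lambda$ do not depend on $\lambda$, and neither does the total
degree. So by \eqref{R} the fiber of $\cL$ at $\cE_\lambda$ has the character
\begin{equation}\label{Lwt}
q^{(\|\lambda\|^2-c)/a}\prod_iz_i^{2|\lambda^i|/a}.
\end{equation}
The constant $c$ is determined by the trivial bundle on $C_0$. For that bundle
the degrees $\pm\nu$ are $\ep/2-bj$, $0\le j<r$, each taken twice, and
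$\sum_j(\ep/2-bj)^2=c$.

In \eqref{piece}, apart from $\cL^k$, negative degrees come only from
$\wedge H^1(N')^*$. Up to terms linear in $\lambda$, they are compensated by the
corresponding summands of $\det H^1(\gsp)$. The summands of $S^2\cE_\lambda$
which have no counterpart in $\wedge^2\cE_\lambda$ contribute a further degree
$2\|\lambda\|^2/a$, again up to linear terms. Hence the lowest degree in
\eqref{piece} tends to infinity with $\lambda$. In any given degree, only
finitely many strata contribute, and the cohomology \eqref{PW} is independent of
$N$ for large $N$.

\subsection{Proof of Theorem \ref{thm:main}}
Apply the Atiyah--Bott formula on $G/Q_\cE$ to \eqref{piece}. As a rational
function, the character of $\det H^1(\gsp)\otimes\Sym H^1(\gsp)$, taken with the
sign of the codimension, equals $\Exp[\ch H^1(\gsp)^*]$. The normal space
$H^1(\gsp)$ and the tangent space of $G/Q_\cE$ together make up $H^1(\gsp')$. So
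the fixed point $\cE_\lambda$ contributes the $k$-th power of \eqref{Lwt},
multiplied by
\[
\Exp\bigl[\ch R\Gamma(N')^*-\ch R\Gamma(\gsp')^*\bigr]
=\Exp\bigl[\sR(q^b\wedge^2E_\lambda-S^2E_\lambda)\bigr].
\]

Sum over $\lambda$ and use \eqref{chB}. As $N\to\infty$, the Euler characteristic
of \eqref{PW} tends to
\[
\ch_q\C[B]\cdot\Psi\cdot\prod_i(z_i-z_i^{-1})^{-1}.
\]
In each degree it is the character of a finite dimensional virtual $H$-module.
This proves the first assertion.

By Theorem \ref{thm:van}, for $0\le l_i\le k$ the multiplicity of
$\pi_{l_1}\otimes\dots\otimes\pi_{l_s}$ in this limit is
$\ch_qH^0(\cX,\cL_\lb)$. By Corollary \ref{cor:free}, that character equals
$\ch_{q^{-1}}V_\lb\cdot\ch_q\C[B]$. By Weyl's formula the multiplicity is also
$\ch_q\C[B]$ times the coefficient of $\prod_iz_i^{l_i+1}$ in $\Psi$. Theorem
\ref{thm:main} follows.
\qed

For $a=1$, the terms of $T_\lambda$ involving two distinct branches give the
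denominator in \eqref{split}. The terms involving $z_i^{\pm2}$ give
\[
(-1)^{2\lambda_i}q^{2\lambda_i^2}z_i^{4\lambda_i}\,
\frac{u_i-u_i^{-1}}{z_i-z_i^{-1}} .
\]
The product of the signs is $(-1)^{\ep s}=1$. This yields \eqref{split}.

\subsection{Proof of Corollary \ref{cor:fer}}
For $a=1$ and $s=2$, the ring $\C[x,y]/(P_0)$ consists of the pairs of
polynomials in $t$ which agree modulo $t^b$. Hence $V_{(l,l')}$ is the space of
$\g[t]$-coinvariants of
\[
\bigl(L_l/(\g\otimes t^b\C[t])L_l\bigr)\otimes L_{l'} .
\]
Write $e_i=e\otimes t^i$. For a finite dimensional graded $\g[t]$-module $M$, the
coinvariants of $M\otimes L_{l'}$ are the quotient of $M$ by the images of $e_0$,
$e_1^{k-l'+1}$ and $h_0+l'$ \cite{FJKLM}.

Let $W$ be the $b$-fold fusion product of $\bigoplus_{j=0}^k\pi_j\otimes\pi_j$
considered in \cite[\S3]{FJLM}. It is a module over two copies of $\g[t]$. Three
results of that section are needed.
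\begin{enumerate}
\item The space $L_l/(\g\otimes t^b\C[t])L_l$ is the quotient of $W$ by the
images of $e_0$, $e_1^{k-l+1}$ and $h_0+l$ in one copy.
\item The module $W$ has a filtration, stable under both copies of
$e\otimes\C[t]$, with graded pieces $\pi_\mb\otimes\pi_\mb$. Here $\pi_\mb$ is a
fusion product of irreducible modules, and the graded multiplicity is
$F_{(0,\dots,0,b),\mb}(q)$.
\item The corresponding quotient of $\pi_\mb$ has the character
$K^{(k)}_{l,\mb}(q)$.
\end{enumerate}
Taking the quotient in both copies, we find that $\ch_qV_{(l,l')}$ is bounded
above, coefficient by coefficient, by the stated sum.

At $q=1$ that sum equals $\sum_{\mathbf j}v_0(l,\mathbf j)\,v_0(l',\mathbf j)$,
where $\mathbf j$ runs over $\{0,\dots,k\}^b$. This is $v_{b-1}(l,l')$. By
Proposition \ref{prop:dim} the bound is therefore an equality. The second
assertion follows from Theorem \ref{thm:main}.
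\qed

\end{document}
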